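# Multi-Item Mechanisms without Approximate Truthfulness: Exact BIC from Polynomially Many Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brustle, Cai and Daskalakis showed how to make a multi-item mechanism robust to an error in the prior. They deduced that near-optimal auctions can be learned from polynomially many samples when item values follow a Markov Random Field or a Bayesian network. Their mechanisms are only approximately Bayesian incentive compatible (BIC). We remove this approximation. Any approximately BIC mechanism for a nearby prior can be turned into an *exactly* BIC mechanism for the true prior, with negligible revenue loss, using a number of samples polynomial in the numbers of bidders and items. Item values may be arbitrarily correlated. Earlier transformations need exponentially many samples, and the result answers the main open problem of Gonczarowski and Weinberg.

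As in those transformations, some samples are hidden from the bidders. We prove that this is necessary. Without hidden samples, and for a fixed small revenue loss, the least possible violation of BIC over a Prokhorov ball of radius $\varepsilon$ is $\Theta(\varepsilon^2)$. The robustness theorem of Brustle, Cai and Daskalakis gives $O(\sqrt\varepsilon)$.

## 1 Introduction

A seller who wants to maximize her revenue from $m$ items and $n$ bidders needs a prior over the bidders' values, and she usually has to estimate it. With several items, estimation error threatens incentives as well as revenue. Optimal mechanisms are in general only BIC, and a mechanism that is BIC for one prior need not be BIC for a nearby one.

Work on learning optimal auctions has therefore settled for approximate incentives. Gonczarowski and Weinberg [GW21] learn a near-optimal $\eta$-BIC auction from polynomially many samples when items are independent. Brustle, Cai and Daskalakis [BCD20] extend this to Markov Random Fields (MRFs) and Bayesian networks (Bayesnets). Their main tool is a robustness theorem: a BIC mechanism for a model prior can be converted into one that is $O(\sqrt\varepsilon)$-BIC, and earns nearly as much, under every prior within Prokhorov distance $\varepsilon$.

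An $\eta$-BIC mechanism earns its stated revenue only if bidders ignore small gains from lying. Transformations that restore exact BIC are known [DW12, RW15, COVZ21], but their sample complexity grows with the number of types, which is exponential in $m$. Open Problem 1 of [GW21] asks whether polynomially many samples suffice, even for additive bidders with independent items.

> **Goal I:** Obtain robustness and learnability with exact BIC, from polynomially many samples.

These transformations draw samples while the auction runs, and bidders average over those samples as they do over the mechanism's other coins. The robust mechanism of [BCD20] draws no samples. This leads to a second question.

> **Goal II:** Determine how close to BIC a near-optimal mechanism can be if it has no hidden samples.

### 1.1 Our Results

| | Incentives | Revenue loss | Samples |
|---|---|---|---|
| [BCD20] | $O(\sqrt\varepsilon)$-BIC | $O(\sqrt\varepsilon)$ | none |
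| [COVZ21] | BIC | $O(\sqrt\varepsilon)$ | exponential in $m$ |
| Theorem 1 | **BIC** | $O(\sqrt\varepsilon)+\xi$ | $\mathrm{poly}(n,m,1/\xi)$ |
| Theorem 2 | $\tilde O(\varepsilon^2/\xi^5)$-BIC | $\xi+\tilde O(\varepsilon/\xi^2)$ | none |
| Theorem 3 | violation $\Omega(\varepsilon^2)$ is necessary | below a fixed constant | none |

*Table 1: Robustness to a Prokhorov error $\varepsilon$. The parameter $\xi>0$ is arbitrary. The middle columns suppress polynomial factors in $n$, $m$ and the scale of the values.*

**Exact Robustness and Learnability (cf. Goal I).** Theorem 1 starts from an $\eta$-BIC mechanism for one prior and produces a BIC mechanism for another. It assumes no structure in either prior. The output is exactly BIC however far apart the priors are, and their distance enters only the revenue bound. Taking the priors equal answers the question of [GW21]. Combined with the distribution-learning results of [BCD20], the theorem gives exactly BIC, near-optimal auctions for independent items, MRFs and Bayesnets, with the same form of sample bound (Corollary 2). If the hidden samples are disclosed, the mechanism is still approximately BIC with high probability, so the earlier learning guarantee is retained.

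**Robustness without Samples (cf. Goal II).** For any fixed revenue loss, Theorem 2 lowers the violation of BIC from order $\sqrt\varepsilon$ to order $\varepsilon^2$. Theorem 3 gives a matching lower bound with two additive bidders and two independent items. It also shows that no finite number of samples suffices to learn a near-optimal mechanism that remains exactly BIC when all samples are public.

Like the learning results of [GW21, BCD20], ours are information-theoretic. We have not optimized the polynomials. In particular, when the revenue loss must be as small as $\sqrt\varepsilon$, Theorem 2 does not improve on [BCD20].

### 1.2 Roadmap and Technical Ideas

**Why Matching Needs Many Samples.** The known transformations replace each bidder by a surrogate whose distribution is exactly the one the mechanism expects. Finding a good surrogate requires samples that cover the type space. We ask only that the surrogates look right to the *other bidders*, meaning that they give nearly the right interim values. There are singly exponentially many such conditions, so polynomially many samples can check them all.

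**From Approximate to Exact (Section 3).** Each bidder chooses a message by a logit rule based on estimated interim values. The logit rule for the true values is truthful, and it differs from the estimated one by a factor close to $1$ at every message. We supply the difference in a rare branch of the mechanism that reads only this bidder's bid. The other bidders cannot influence that branch, so the corrections do not interact.

The true interim values are unknown. However, pool the opponents' real messages with $N$ simulated ones. Given the unordered pool, the interim values are known exactly. We make the mechanism truthful for every pool, and hence on average.

**Without Samples (Section 5).** With suitable payments, the gain from a lie is at most of order $\varepsilon$ times the size of the lie. A rarely used random price makes the cost of a lie quadratic in its size. The net gain is then $O(\varepsilon^2)$. For the lower bound, BIC under two different priors forces the envelope formula to hold against each opposing type separately, and this rules out a profitable form of bundling.

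Appendix A discusses related work and the origins of our tools.

## 2 Preliminaries

**Multi-item Auctions.** Types lie in $T=[0,H]^m$ and are independent across bidders. The outcome set $X$ is finite and contains a null outcome worth $0$ to everyone. As in [BCD20], valuations satisfy $|v_i(t,o)-v_i(t',o)|\le \mathcal L\|t-t'\|_1$ and take values in $[0,V]$, where $V=m\mathcal LH$. We extend $v_i$ to lotteries by expectation.

The setting is *downward-closed* if any bidder can be removed from any outcome, making her value $0$ and leaving the others' values unchanged. Ordinary item allocation is an example. Put $\chi=1$ in downward-closed settings and $\chi=n$ otherwise.

**Truthfulness and Revenue.** A mechanism is $\eta$-BIC w.r.t. a prior if no type in $T$ gains more than $\eta$ in expectation by misreporting when the others are truthful. It is IR if a truthful bidder has nonnegative expected utility at every bid profile. Payments are nonnegative unless we say otherwise. We write $\mathrm{Rev}_T(M,D)$ for revenue under truthful bidding, and $\mathrm{OPT}(D)$ for its supremum over BIC and IR mechanisms. The model prior is $D=\times_iD_i$ and the true prior is $\hat D=\times_i\hat D_i$.

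**Samples.** A sample is a type profile. *Training samples* are used to design a mechanism and may be public. *Fresh samples* are drawn from $\hat D$ when it runs, and count among its coins. Fixing the fresh samples includes fixing the coins used to preprocess them.

**Distances.** The Wasserstein distance $\|P-Q\|_W$ is the least value of $\mathbb E\|t-t'\|_1$ over couplings of $P$ and $Q$. By Strassen's theorem [Str65], Prokhorov distance at most $\varepsilon$ gives a coupling with $\Pr[\|t-t'\|_1>\varepsilon]\le\varepsilon$. It therefore gives Wasserstein distance at most $(1+mH)\varepsilon$. We state our upper bounds for the Wasserstein distance, and the Prokhorov versions follow.

**Notation.** In the proofs of Theorems 1 and 2 we measure money in units of $V$, so values lie in $[0,1]$ and we may assume $\eta\le1$. The valuations of $t$ and $t'$ then differ by at most $\ell(t,t')=\|t-t'\|_1/(mH)$. A Wasserstein distance $\varepsilon$ becomes $\omega=\varepsilon/(mH)$. Let $T_\zeta$ be a grid of $\lceil1/\zeta\rceil^m$ types such that every type rounds to a grid point within $\ell$-distance $\zeta$.

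We write $\langle\cdot,\cdot\rangle$ for the inner product. "By Hoeffding" means that $O(\tau^{-2}\ln(J/\delta))$ samples estimate $J$ means of $[-1,1]$-valued variables to within $\tau$, with probability $1-\delta$.

**Logit Rules.** Fix a finite set $S\ni\bot$ and $\beta\ge2$. For values $w:S\to[0,1]$ and prices $\alpha:S\to\mathbb R$, define distributions $K\propto e^{\beta(w-\alpha)}$ and $\rho\propto e^{-\beta\alpha}$. Define the payment $P=\mathrm{KL}(K\|\rho)/\beta$ and the utility $U=\langle K,w\rangle-P$. This is the truthful exponential mechanism of [HK12].

**Lemma 1.** *Let $K',P'$ be defined in the same way from $(w',\alpha')$.*

*(a) $0\le P\le\langle K,w\rangle$. If $\alpha'=\alpha$, then $\langle K',w\rangle-P'\le U$.*

*(b) If $\|w-w'\|_\infty+\|\alpha-\alpha'\|_\infty\le d$, then $K'\ge e^{-2\beta d}K$ pointwise, $\|K-K'\|_{TV}\le2\beta d$, and $|P-P'|\le4\beta d$.*

*(c) If $\alpha(\bot)=0$, then $P\ge\langle K,\alpha\rangle-(\ln|S|)/\beta$.*

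*Proof.* Every distribution $Q$ on $S$ satisfies
$$\langle Q,w\rangle-\tfrac1\beta\mathrm{KL}(Q\|\rho)=\tfrac1\beta\ln\langle\rho,e^{\beta w}\rangle-\tfrac1\beta\mathrm{KL}(Q\|K).$$
So $U=\frac1\beta\ln\langle\rho,e^{\beta w}\rangle\ge0$ is the maximum of the left side, which gives (a).

For (b), the numerator and the normalizer of $K$ each change by a factor of at most $e^{\beta d}$. This gives the first two bounds. Moreover, $U$ changes by at most $2d$, and $\langle K,w\rangle$ by at most $d+2\beta d$.

For (c), write $P=\langle K,\alpha\rangle+\frac1\beta\ln\sum_se^{-\beta\alpha(s)}-\frac1\beta\mathrm{Entropy}(K)$. The sum is at least $1$. ∎

## 3 Exact Robustness for Multi-item Auctions

**Theorem 1 (Exact Robustness).** *Let $M$ be IR and $\eta$-BIC w.r.t. $D$, let $R=\mathrm{Rev}_T(M,D)$, and let $\xi,\delta\in(0,1/2]$. Given $M$, $\eta$, and $\mathrm{poly}(n,m,1/\xi,\log(1/\delta))$ samples from each of $D$ and $\hat D$, we can construct a mechanism $\hat M$ such that, whatever $\hat D$ is:*

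1. *For every realization of the training samples, $\hat M$ is IR and exactly BIC w.r.t. $\hat D$.*
2. *Training succeeds with probability at least $1-\delta$. If it does, then with probability at least $1-\delta$ over the fresh samples, the mechanism obtained by fixing them is $\xi V$-BIC w.r.t. $\hat D$, and its truthful revenue under $\hat D$ is at least*
$$R-4\sqrt{\chi n(\eta+\mathcal L\varepsilon)R}-\xi V,\qquad\text{where }\varepsilon=\max_i\|D_i-\hat D_i\|_W .$$

Payments are nonnegative and $R\le nV$. So after successful training, the expected revenue of $\hat M$ itself is at least this bound minus $n\delta V$.

The construction has four steps.

- **Step (1):** Compress $M$ into an allocation rule on a grid of messages, with a price list for each bidder (Lemma 2).
- **Step (2):** Show that a small family of logit rules contains one with accurate interim values and high revenue (Lemma 3).
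- **Step (3):** Make any member of the family exactly BIC using fresh samples (Lemmas 4 and 5).
- **Step (4):** Select a good member using training samples.

### 3.1 Compression and Calibration

Throughout, set
$$\zeta=\frac{\xi^2}{400n^3},\qquad S=T_\zeta\cup\{\bot\},\qquad\beta=\frac{\ln|S|}{\zeta}.$$
The message $\bot$ means withdrawal. Given a rule $x:S^n\to\Delta(X)$ and a distribution $q$ on $S^{n-1}$, bidder $i$'s interim value for the message $s$ is
$$w_i^q(t,s)=\mathbb E_{y\sim q}\,v_i(t,x(s,y)).$$
Let $\mu_i$ be the law of a type from $D_i$ rounded to $T_\zeta$. For $\gamma\in(0,1]$, let $\mu_i^\gamma=(1-\gamma)\mu_i+\gamma\mathbf 1_\bot$. Write $w_i^\gamma$ for $w_i^q$ with $q=\times_{j\ne i}\mu_j^\gamma$, and put $c=(1-\gamma)^{\chi-1}$.

**Lemma 2 (Compression).** *From $M$, $\eta$, and $\mathrm{poly}(n,m,1/\xi,\log(1/\delta))$ samples of $D$, we can compute a rule $x$ and price lists $p_i:S\to[-1,1]$. A bidder who sends $\bot$ has value $0$ and price $0$. With probability $1-\delta$, the following hold for all $\gamma\in(0,1]$:*

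*(a) $\sum_i\langle\mu_i,p_i\rangle\ge R-n\eta-5n\zeta$;*

*(b) $\sum_i\mathbb E_{g\sim\mu_i}\Big[\max_{s\in S}\big(w_i^\gamma(g,s)-cp_i(s)\big)-\big(w_i^\gamma(g,g)-cp_i(g)\big)\Big]\le n(2\eta+10\zeta)$.*

Fix this rule $x$. A *logit profile* $C$ gives each bidder estimated values $w_i=w_i^{q_i}$, for some distribution $q_i$, and prices $\alpha_i:S\to\mathbb R$. Let $K_i(t),P_i(t),U_i(t)$ be the logit rule of $(w_i(t,\cdot),\alpha_i)$. Let $\nu_i$ be the law of a message drawn from $K_i(t)$ with $t\sim\hat D_i$. Define
$$\mathrm{dev}_i(q)=\sup_{t,s}|w_i^q(t,s)-w_i(t,s)|,\qquad \mathrm{err}(C)=\max_i\mathrm{dev}_i(\nu_{-i}),\qquad\mathrm{val}(C)=\sum_i\mathbb E_{t\sim\hat D_i}P_i(t).$$

**Lemma 3 (Calibration).** *For every $\tau\in(0,\xi/(20n)]$ there is a family $\mathcal C$ of logit profiles, determined by $x$, $p$ and $\tau$, with $\ln|\mathcal C|=\mathrm{poly}(n,m,1/\xi,1/\tau)$ and the following property. If (a) and (b) of Lemma 2 hold, then for every $\hat D$ some $C\in\mathcal C$ satisfies*
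$$\mathrm{err}(C)\le\tau,\qquad\mathrm{val}(C)\ge R-4\sqrt{\chi n(\eta+\omega)R}-\xi/2.$$

Both lemmas are proved in Appendix B.

### 3.2 The Exact Correction

Fix a logit profile $C$ and an integer $N\ge1$. For a list $Y$ of $N$ elements of $S^{n-1}$, let $\mathrm{unif}(Y)$ be its empirical distribution, and put
$$\theta_i(Y)=\mathrm{dev}_i(\mathrm{unif}(Y))+3\beta/N,\qquad a_i(Y)=e^{-2\beta\theta_i(Y)}.$$
For a list $Z=(z^0,\dots,z^N)$, let $Z^{-l}$ be $Z$ without its $l$-th entry. Let $q_i^Z$ be the distribution that picks $z^l$ with probability proportional to $a_i(Z^{-l})$. Let $K_i^Z(t),P_i^Z(t)$ be the logit rule for the values $w_i^Z=w_i^{q_i^Z}$ and the prices $\alpha_i$. Finally, put
$$r_i(Z)=e^{2\beta\,\mathrm{dev}_i(q_i^Z)},\qquad\phi_i^Z(t)=\frac{P_i^Z(t)}{\langle K_i^Z(t),w_i^Z(t,\cdot)\rangle}\in[0,1],$$
with $0/0=0$. None of these objects depends on the order of $Z$. Lemma 1(b) gives
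$$r_i(Z)\,K_i^Z(t)\ge K_i(t)\quad\text{for every }t.\tag{1}$$

We also have
$$\mathrm{dev}_i(q_i^Z)\le\theta_i(Z^{-0}),\qquad\text{and hence}\qquad a_i(Z^{-0})\,r_i(Z)\le1.\tag{2}$$
To see this, note that $\mathrm{dev}_i$ is $1$-Lipschitz in total variation. So any two of the weights $a_i(Z^{-l})$ are within a factor $e^{2\beta/N}$. It follows that $q_i^Z\ge e^{-2\beta/N}\frac N{N+1}\mathrm{unif}(Z^{-0})$, and these two distributions are within $3\beta/N$ in total variation.

**Mechanism $\hat M_C$.** For each bidder $i$, take a separate batch of $N+1$ fresh samples and pass the opponents' types through their rules $K_j$. This gives a list $Z_i=(z_i^0,\dots,z_i^N)$ of i.i.d. draws from $\nu_{-i}$. Put $Y_i=Z_i^{-0}$, $r_i=r_i(Z_i)$ and $A=\prod_ia_i(Y_i)$. On bids $t'_1,\dots,t'_n$, run one of the following branches.

- *Main branch, with probability $A$.* Draw $s_j\sim K_j(t'_j)$ for every $j$, and draw $o\sim x(s)$. Each bidder $i$ pays $\phi_i^{Z}(t_i')\,v_i(t_i',o)$, where $Z=(s_{-i},Y_i)$.
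- *Correction for bidder $i$, with probability $A(r_i-1)$.* Draw
$$s_i\sim\frac{r_iK_i^{Z_i}(t_i')-K_i(t_i')}{r_i-1}$$
and $o\sim x(s_i,z_i^0)$. Bidder $i$ pays $\phi_i^{Z_i}(t_i')\,v_i(t_i',o)$, and nobody else pays.
- *Otherwise,* choose the null outcome and charge nothing.

By (1), the correction draws from a probability distribution. By (2), the branch probabilities are valid, because $A(1+\sum_i(r_i-1))\le A\prod_ir_i\le1$.

**Lemma 4.** *For every $C$, $N$ and $\hat D$, the mechanism $\hat M_C$ is IR and exactly BIC w.r.t. $\hat D$.*

*Proof.* A bidder pays at most her reported value for the realized outcome, so the mechanism is IR.

Fix bidder $i$ with type $t$ and bid $t'$, and let the others be truthful. The branch probabilities do not depend on any bid. The other bidders' corrections do not read her bid. So only the main branch and her own correction matter. We drop the subscript $i$.

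In the main branch, the list $(s_{-i},Y_i)$ consists of $N+1$ i.i.d. draws from $\nu_{-i}$, just as $Z_i$ does. Both lists are independent of the other bidders' batches. Put $B=\mathbb E\prod_{j\ne i}a_j(Y_j)$ and
$$f_Z(s,y)=v(t,x(s,y))-\phi^Z(t')\,v(t',x(s,y)).$$
The two branches contribute to her expected utility, respectively,
$$B\,\mathbb E_Z\big[a(Z^{-0})\,\langle K(t'),f_Z(\cdot,z^0)\rangle\big]\quad\text{and}\quad B\,\mathbb E_Z\big[a(Z^{-0})\,\langle r(Z)K^Z(t')-K(t'),f_Z(\cdot,z^0)\rangle\big].$$
Their sum is $B\,\mathbb E_Z\big[a(Z^{-0})\,r(Z)\,\langle K^Z(t'),f_Z(\cdot,z^0)\rangle\big]$.

The entries of $Z$ are exchangeable, and $r(Z)$, $K^Z$ and $f_Z$ are symmetric in them. So we may replace the index $0$ by a uniformly random index $l$. With $\bar a(Z)=\frac1{N+1}\sum_la(Z^{-l})$, the sum becomes
$$B\,\mathbb E_Z\Big[\bar a(Z)\,r(Z)\,\mathbb E_{y\sim q^Z}\langle K^Z(t'),f_Z(\cdot,y)\rangle\Big]=B\,\mathbb E_Z\Big[\bar a(Z)\,r(Z)\,\big(\langle K^Z(t'),w^Z(t,\cdot)\rangle-P^Z(t')\big)\Big].$$
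By Lemma 1(a), the bid $t'=t$ maximizes the integrand for every $Z$. ∎

**Lemma 5.** *Suppose $\mathrm{err}(C)\le\tau$. Fix batches with $\theta_i(Y_i)\le\tau$ for all $i$. The resulting mechanism is $20n\beta\tau$-BIC w.r.t. $\hat D$, and its truthful revenue is at least $\mathrm{val}(C)-10n^2\beta\tau$.*

*Proof.* We have $A\ge1-2n\beta\tau$. Condition on the main branch, and let bidder $i$ bid $t'$. Her expected reported value is $E=\langle K_i(t'),w_i^{\nu_{-i}}(t',\cdot)\rangle$.

For every $Z=(s_{-i},Y_i)$, (2) gives $\mathrm{dev}_i(q_i^Z)\le\tau$. By Lemma 1(b), $P_i^Z(t')$ is within $4\beta\tau$ of $P_i(t')$, and the denominator of $\phi_i^Z(t')$ is within $2\tau+2\beta\tau\le4\beta\tau$ of $E$. Since $\phi_i^Z\le1$, it follows that
$$|\phi_i^Z(t')E-P_i(t')|\le8\beta\tau.$$
Her expected payment lies between the least and greatest values of $\phi_i^Z(t')E$, so it is also within $8\beta\tau$ of $P_i(t')$. The other branches have total probability at most $2n\beta\tau$, and the revenue bound follows.

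If her type is $t$, her utility in the main branch is within $9\beta\tau$ of $\langle K_i(t'),w_i(t,\cdot)\rangle-P_i(t')$. This expression is maximized at $t'=t$. In the other branches she gains at most $1$ by lying. Her total gain is at most $18\beta\tau+2n\beta\tau\le20n\beta\tau$. ∎

### 3.3 Proof of Theorem 1

Apply Lemma 2 with failure probability $\delta/2$, and Lemma 3 with $\tau=\xi/(200n^2\beta)$.

For $C\in\mathcal C$, $i\in[n]$, $t\in T_\tau$ and $s\in S$, both $w_i^{\nu_{-i}}(t,s)$ and $\mathbb E P_i$ are means of known $[0,1]$-valued functions of one sample from $\hat D$. By Hoeffding, polynomially many new training samples estimate all of them to within $\tau$, with probability $1-\delta/2$. Training succeeds if this event and the event of Lemma 2 both occur.

Estimate $\mathrm{err}(C)$ on the grid $T_\tau$. Among the profiles with estimated error at most $2\tau$, choose the one with the largest estimated value. If there is none, choose any profile. Output $\hat M=\hat M_C$. Part 1 is Lemma 4.

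Suppose training succeeds. The profile of Lemma 3 is then eligible, so $\mathrm{val}(C)$ is at least the bound of that lemma minus $2n\tau$. Rounding $t$ changes a difference of two interim values by at most $2\tau$, so $\mathrm{err}(C)\le5\tau$.

Take $N=O\big(\tau^{-2}\ln(n|S||T_\tau|/\delta)+\beta/\tau\big)$. By Hoeffding, with probability $1-\delta$ every $w_i^{\mathrm{unif}(Y_i)}$ is within $\tau$ of $w_i^{\nu_{-i}}$ on $T_\tau\times S$, and hence within $3\tau$ everywhere. Then $\theta_i(Y_i)\le9\tau$ for all $i$. Lemma 5, applied with $9\tau$, bounds the violation of BIC by $180n\beta\tau\le\xi$. The revenue is below the bound of Lemma 3 by at most $2n\tau+90n^2\beta\tau\le\xi/2$. ∎

**Tightness of the Revenue Bound.** Take $n$ copies of an example from [HN25]. Here $m=H=\mathcal L=1$, and any set of bidders can be served. Under $D$ every value is $1$, so a posted price earns $R=n$. Under $\hat D$ each value is $1-\sqrt\varepsilon$ with probability $\sqrt\varepsilon$, and is $1$ otherwise. The Wasserstein distance is $\varepsilon$, and $\mathrm{OPT}(\hat D)=n(1-\sqrt\varepsilon)=R-\sqrt{n\varepsilon R}$. So in downward-closed settings, the Wasserstein term of Theorem 1 is optimal up to a constant factor.

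## 4 Applications of Exact Robustness

**Transforming $\eta$-BIC to BIC.** Taking $D=\hat D$ answers Open Problem 1 of [GW21], without its assumption of independent items.

**Corollary 1.** *Let $M$ be IR and $\eta$-BIC, with truthful revenue $R$, for an unknown prior with independent bidders. Using $\mathrm{poly}(n,m,1/\xi)$ samples, $M$ can be transformed into an IR and exactly BIC mechanism with expected revenue at least $R-4\sqrt{\chi n\eta R}-\xi V$.*

*Proof.* Apply Theorem 1 with accuracy $\xi/2$ and $\delta=\xi/(4n)$. ∎

**Learning Multi-item Auctions.** When no mechanism is given, some structure is needed, even for one bidder [DHN14]. It is enough that the prior can be learned.

**Corollary 2.** *Suppose each $\hat D_i$ can be learned to Prokhorov distance $\varepsilon$, with probability $1-\delta$, from $Q(\varepsilon,\delta)$ samples. Put $\varepsilon_0=\frac{\xi^2}{256n^3}\cdot\frac{mH}{1+mH}$. Then*
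$$Q\big(\varepsilon_0,\delta/(2n)\big)+\mathrm{poly}(n,m,1/\xi,\log(1/\delta))$$
*samples suffice to obtain an IR and exactly BIC mechanism whose expected revenue, with probability $1-\delta$ over training, is at least $\mathrm{OPT}(\hat D)-\xi V$.*

*Proof.* With probability $1-\delta/2$, the learned prior $D$ has $\omega\le\xi^2/(256n^3)$. The square-root term of Theorem 1 with $\eta=0$ is then at most $\xi V/4$.

First apply the theorem with $D$ and $\hat D$ exchanged, letting its accuracy and failure parameters tend to $0$. Samples from the known prior $D$ are ordinary coins, so this shows $\mathrm{OPT}(D)\ge\mathrm{OPT}(\hat D)-\xi V/4$.

Now choose a BIC and IR mechanism for $D$ within $\xi V/8$ of optimal. Apply Theorem 1 to it with accuracy $\xi/8$ and failure probability $\min\{\delta/2,\xi/(4n)\}$. The losses add up to at most $\xi V$. ∎

Table 2 lists the bounds on $Q$ proved in [BCD20]. Corollary 2 therefore upgrades each of their multi-item learning theorems from $\eta$-BIC to BIC.

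| Type distribution | Finite alphabet $\Sigma$ | Alphabet $[0,H]$ |
|---|---|---|
| Independent items | as for $[0,H]$ | $\mathrm{poly}(m,H,1/\varepsilon)$ |
| MRF, hyperedges of size at most $d$ | $\mathrm{poly}(k^d,\lvert\Sigma\rvert^d,1/\varepsilon)$ | $\mathrm{poly}(k^{d^2},(H/\varepsilon)^d,\Lambda^d)$ |
| Bayesnet, in-degree at most $d$ | $\mathrm{poly}(k,\lvert\Sigma\rvert^{d+1},1/\varepsilon)$ | $\mathrm{poly}(k,(kd\Lambda H/\varepsilon)^{d+1},1/\varepsilon)$ |

*Table 2: Bounds on $Q$, omitting the dependence on $\log(1/\delta)$. The graph is unknown and has $k$ nodes, including latent ones. In the continuous case, the log-potentials or conditional distributions are $\Lambda$-Lipschitz.*

## 5 Robustness without Samples

### 5.1 A Quadratic Upper Bound

Here we assume that giving only item $j$ to bidder $i$ is a feasible outcome, worth $t_j$ to her when her type is $t$. This holds, for example, for additive and unit-demand bidders. The mechanism below may pay rebates. The notation $\tilde O$ hides powers of $\log(n/\xi)$.

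**Theorem 2.** *Let $M$ be BIC and IR w.r.t. a known prior $D$. Let $\xi\in(0,1/2]$, $\varepsilon>0$ and $\omega=\varepsilon/(mH)$. There is a single IR mechanism, using no samples, such that for every $\hat D$ with $\max_i\|D_i-\hat D_i\|_W\le\varepsilon$:*

1. *it is $\kappa$-BIC w.r.t. $\hat D$, where $\kappa=\tilde O(n^{10}m^3\mathcal L\,\xi^{-5})\,\omega^2V$;*
2. *its truthful revenue is at least $\mathrm{Rev}_T(M,D)-\xi V-\tilde O(n^5m\,\xi^{-2})\,\omega V$.*

*Proof.* Fix a successful run of Lemma 2. Apply Lemma 3 with both priors equal to $D$ and with $\tau=\min\{\omega^2,\xi/(20n)\}$. This gives a logit profile whose error under $D$ is at most $\tau$ and whose value under $D$ is at least $\mathrm{Rev}_T(M,D)-\xi/2$. Note that $\beta=\tilde O(n^3m/\xi^2)$.

Put $\lambda=\xi/(4n)$. On bids $t'$, the mechanism does the following.

- With probability $1-\lambda$, draw $s_j\sim K_j(t_j')$ for every $j$ and $o\sim x(s)$. Charge bidder $i$ the amount $v_i(t_i',o)-U_i(t_i')$.
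- With probability $\lambda$, choose a bidder, an item and a price in $[0,H]$ uniformly. Sell the item if her bid for it is at least the price, and otherwise choose the null outcome.

Since $U_i\ge0$, the mechanism is IR. Let $\nu$ and $\hat\nu$ be the laws of the messages under $D$ and $\hat D$. Lemma 1(b) gives $\|\nu_{-i}-\hat\nu_{-i}\|_{TV}\le\Delta:=2n\beta\omega$.

Let type $t$ bid $t'$, and write $\ell=\ell(t,t')$. Her utility in the first branch is
$$\big\langle K_i(t'),\,w_i^{\hat\nu_{-i}}(t,\cdot)-w_i^{\hat\nu_{-i}}(t',\cdot)\big\rangle+U_i(t').$$
For $t'=t$ this equals $U_i(t)$. In general, the two valuations differ by at most $\ell$, so replacing $\hat\nu$ by $\nu$ changes the expression by at most $2\Delta\ell$. Replacing $w_i^{\nu_{-i}}$ by $w_i$ changes it by at most $2\tau$. What remains is $\langle K_i(t'),w_i(t,\cdot)\rangle-P_i(t')\le U_i(t)$.

In the second branch, misreporting item $j$ costs her $(t_j-t_j')^2/(2H)$, in the original units, when she and that item are chosen. Since $\|t-t'\|_2^2\ge mH^2\ell^2$, her expected cost in units of $V$ is at least $\lambda\ell^2/(2nm\mathcal L)$. Her net gain is therefore at most
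$$2\tau+2\Delta\ell-\frac{\lambda\ell^2}{2nm\mathcal L}\le2\tau+\frac{2nm\mathcal L\Delta^2}{\lambda}.$$
This proves part 1, as $\mathcal L\ge1$ under our assumption.

In the first branch, a truthful type $t$ pays at least $P_i(t)-\tau-\Delta$ in expectation. By Lemma 1(b), the means of $P_i$ under $D_i$ and $\hat D_i$ differ by at most $4\beta\omega$. The total loss is at most $\xi/2+n(\tau+\Delta+4\beta\omega+\lambda)\le\xi+6n^2\beta\omega$. ∎

### 5.2 A Matching Lower Bound

Consider two additive bidders and two items, with $H=2000$. For $\pi\in[0.499,0.5]$, define a prior $D^\pi$ in which all four values are independent.

- Bidder 1's value for item 1 is uniform on $\{2,4\}$ with probability $0.999$, and uniform on $[2,4]$ otherwise.
- Her value for item 2 is uniform on $\{1,2\}$ with probability $0.999$, and uniform on $[1,2]$ otherwise.
- Bidder 2 has the *high* type $(H,0)$ with probability $\pi$, and the *low* type $(0,0)$ otherwise.

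**Theorem 3.** *Let $\pi\ne\pi'$ lie in $[0.499,0.5]$, and let $\kappa\le10^{-7}(\pi-\pi')^2$. Suppose an IR mechanism, with no fresh samples and with payments of either sign, is $\kappa$-BIC w.r.t. both $D^\pi$ and $D^{\pi'}$. Then its truthful revenue under $D^\pi$ is less than $\mathrm{OPT}(D^\pi)-1/10$.*

The proof is in Appendix C. The total variation distance between the two priors is $|\pi-\pi'|$, and their Prokhorov distance is no larger. So the order $\varepsilon^2$ in Theorem 2 is optimal. The theorem also shows that the fresh samples of Corollary 2 cannot be dispensed with.

**Corollary 3.** *Let an algorithm take any fixed number of samples from $D^\pi$ and output a mechanism that uses no further samples. For all but countably many $\pi$, the probability that its output is IR, exactly BIC and within $1/10$ of optimal for $D^\pi$ is zero.*

*Proof.* Let $E_\pi$ be this event, viewed as a set of realizations of the samples and coins. By Theorem 3, the events $E_\pi$ are pairwise disjoint. So only countably many of them have positive probability under $D^{1/2}$. The law of the samples under $D^\pi$ is absolutely continuous w.r.t. their law under $D^{1/2}$, and the claim follows. ∎

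## A Further Related Work

Surrogate matching originates in [HKM11, BH11] and was adapted to revenue in [DW12, RW15]. The square-root revenue loss comes from that line of work. Entropy regularization was introduced there by [DHKN17].

The closest result to Theorem 1 is that of [COVZ21]. In downward-closed settings they obtain exact BIC and square-root loss, including under a Wasserstein perturbation, with time and samples polynomial in the number of types. They note that this is exponential in the settings of [GW21, BCD20]. For general outcome spaces they need no null outcome, but they require full knowledge of the prior, and their loss grows with the number of types. The exponential lower bound of [GLT19] concerns queries to an allocation algorithm, which we do not restrict. The robustness theorem of [BCD20] was refined in [CD22, MMPT23], still with approximate incentives for multi-bidder BIC mechanisms.

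Several of our tools are borrowed.

- Applying multiplicative weights to incentive constraints follows [BGM13].
- Matching a family of tests with a low-complexity object follows [TTV09], and the sparsification is as in [LMM03].
- Hiding the real report among exchangeable samples is the idea behind replicas [HKM11]. The leave-one-out symmetrization resembles conformal prediction.
- Mixing in a strictly truthful mechanism follows [NST12].
- That incentive compatibility for a neighborhood of beliefs forces ex post envelope conditions appears in [JMM12, LRS]. Theorem 3 makes this quantitative and derives a revenue gap with private values.

## B Missing Proofs from Section 3

### B.1 Proof of Lemma 2

Write $\Gamma=T_\zeta$. Let $u_i(t)\in[0,1]$ be the interim utility of truthful type $t$ in $M$. By Hoeffding, we obtain estimates $\tilde u_i:\Gamma\to[0,1]$ within $\zeta$ of $u_i$. For $t,g\in\Gamma$, define
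$$\psi_i(t,g,o)=\big[v_i(t,o)-\tilde u_i(t)\big]-\big[v_i(g,o)-\tilde u_i(g)\big]-2\eta-4\zeta.$$
Add a symbol $*$ with $\psi_i(*,g,o)=0$, and extend $\psi_i$ linearly to distributions in its first and last arguments.

**A benchmark.** Let $x^*$ take grid points of positive mass, redraw each type from $D_i$ conditioned on its grid point, and run $M$. This rule appears only in the analysis. Let $w_i^*(t,g)$ and $p_i^*(g)$ be its interim values and payments, so that $\sum_i\langle\mu_i,p_i^*\rangle=R$.

Since $M$ is $\eta$-BIC, $w_i^*(t,g)-p_i^*(g)\le\tilde u_i(t)+\eta+\zeta$. A type $t'$ that rounds to $g$ could bid $g$, so $u_i(t')\ge u_i(g)-\zeta-\eta$. Type $g$ obtains at least $u_i(t')-\zeta$ by bidding $t'$. Hence
$$w_i^*(g,g)-p_i^*(g)\ge\tilde u_i(g)-\eta-3\zeta.\tag{3}$$
Together these give $\mathbb E_{g_{-i}}\psi_i(t,g,x^*(g,g_{-i}))\le0$ for all $t$ and all $g$ of positive mass.

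**The rule.** Each pair $(i,g)$ runs multiplicative weights over the actions $\Gamma\cup\{*\}$. For bounded rewards, its average regret after $k$ rounds is $O(\sqrt{\ln(|\Gamma|+1)/k})$ [AHK12]. Let $\lambda^r_{i,g}$ be its distribution in round $r$, and choose
$$x^r(g_1,\dots,g_n)\in\arg\max_{o\in X}\sum_i\big[v_i(g_i,o)-\zeta^{-1}\psi_i(\lambda^r_{i,g_i},g_i,o)\big].$$
Then draw a new rounded sample $z^r\sim\mu$, and give $(i,g)$ the rewards $\psi_i(\cdot,g,x^r(g,z^r_{-i}))$. On $\Gamma^n$, let $x$ be the uniform mixture of $x^1,\dots,x^k$. Write $w_i^0=w_i^{\mu_{-i}}$, and define
$$\tilde w_i(t,g)=\frac1k\sum_rv_i(t,x^r(g,z^r_{-i})),\qquad h_i(g)=\max_{t\in\Gamma\cup\{*\}}\mathbb E_{g_{-i}}\psi_i(t,g,x(g,g_{-i}))\ge0.$$

Take $k=O(\zeta^{-4}\ln(n|\Gamma|/\delta))$. The rule $x^r$ is fixed before $z^r$ is drawn. So Azuma's inequality applies to the reward of every fixed action, and to each learner's own reward. With a union bound and the regret guarantee, we get, with probability $1-\delta/3$, that $|\tilde w_i-w_i^0|\le\zeta$ on $\Gamma^2$ and that
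$$h_i(g)\le\zeta^2+\frac1k\sum_r\mathbb E_{g_{-i}}\psi_i(\lambda^r_{i,g},g,x^r(g,g_{-i}))\quad\text{for all }i,g.$$
Each $x^r$ maximizes its objective pointwise, so it does at least as well as $x^*$. Averaging over $r$ and over $\mu$ gives
$$\sum_i\mathbb E\big[w_i^0(g,g)-h_i(g)/\zeta\big]\ge\sum_i\mathbb E\,w_i^*(g,g)-n\zeta.\tag{4}$$
In particular, $\sum_i\mathbb E\,h_i(g)\le2n\zeta$.

**The prices.** Put $p_i(\bot)=0$ and $p_i(g)=\max_{t\in\Gamma}[\tilde w_i(t,g)-\tilde u_i(t)]$. Then $p_i(g)\ge w_i^0(g,g)-\tilde u_i(g)-\zeta$, so (3) and (4) give (a).

Under the values $w_i^0$ and prices $p_i$, type $g$ gets at most $\tilde u_i(g)+\zeta$ from any message, including $\bot$, which gives her $0$. By the definition of $h_i$, she gets at least $\tilde u_i(g)-2\eta-5\zeta-h_i(g)$ from the message $g$. The expected gains from deviating therefore sum to at most $n(2\eta+8\zeta)$.

**Withdrawals.** If the setting is not downward-closed, choose the null outcome whenever someone sends $\bot$. Then $w_i^\gamma=c\,w_i^0$, and (b) follows.

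If it is downward-closed, take new samples and let $\tilde\mu_j$ be the empirical version of $\mu_j$. By Hoeffding, with polynomially many samples the two agree to within $\zeta/n$ on every function $g_j\mapsto v_i(t,x(g_j,g_{-j}))$ with $t\in\Gamma$ and $g_{-j}\in\Gamma^{n-1}$. When bidder $j$ sends $\bot$, replace her message by an independent draw from $\tilde\mu_j$ and remove her from the outcome. Changing one opponent at a time shows that $|w_i^\gamma-w_i^0|\le\zeta$ on $\Gamma^2$. This adds at most $2\zeta$ to each gain, and (b) follows with $c=1$.

Allowing failure probability $\delta/3$ for each of the three batches of samples completes the proof. ∎

### B.2 Proof of Lemma 3

Put $\iota=\tau/(16n\beta)$. Let $\mathcal F_j$ consist of $p_j$ and the test functions
$$s\mapsto v_i(t,x(s,s_{-j}))-v_i(t,x(\bot,s_{-j})),\qquad i\in[n],\ t\in T_\iota,\ s_{-j}\in S^{n-1},$$
where $s$ is bidder $j$'s message. All of these take values in $[-1,1]$ and vanish at $\bot$. Let $\mathcal A_j=\iota^{-1}\mathrm{conv}(\mathcal F_j\cup-\mathcal F_j)$. This set contains $0$ and $cp_j$.

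**Prices from a convex program.** Fix $\gamma\in(0,1]$. Couple $t\sim\hat D_j$ with $g\sim\mu_j$ so that $\mathbb E\,\ell(t,g)\le\omega+\zeta$. Put $W_j=\mathbb E\,w_j^\gamma(t,g)$ and
$$\eta_j=\mathbb E\max_s\big[w_j^\gamma(t,s)-cp_j(s)\big]-W_j+c\langle\mu_j,p_j\rangle\ge0.$$
Lemma 2(b) and the coupling give $\sum_j\eta_j\le n(2\eta+2\omega+12\zeta)$. Let $\alpha_j^*$ minimize, over $\mathcal A_j$, the smooth convex function
$$\Phi(\alpha)=\mathbb E\,\tfrac1\beta\ln\sum_se^{\beta(w_j^\gamma(t,s)-\alpha(s))}+(1-\gamma)\langle\mu_j,\alpha\rangle .$$
The quantity inside the expectation is at least $0$, by the term $s=\bot$. It is also at least $w_j^\gamma(t,g)-\alpha(g)$, and at least $1-\gamma$ times that. It exceeds $\max_s[w_j^\gamma(t,s)-\alpha(s)]$ by at most $\zeta$. Hence, on $\mathcal A_j$,
$$\Phi(\alpha)\ge(1-\gamma)W_j\ge0,\qquad\Phi(\alpha)\ge W_j-\gamma\langle\mu_j,\alpha\rangle,$$
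$$\Phi(0)\le2,\qquad\Phi(cp_j)\le W_j-\gamma c\langle\mu_j,p_j\rangle+\eta_j+\zeta.$$
Since $\Phi(\alpha_j^*)\le\Phi(cp_j)$, we obtain
$$\langle\mu_j,\alpha_j^*\rangle\ge c\langle\mu_j,p_j\rangle-(\eta_j+\zeta)/\gamma.\tag{5}$$

Let $C^*=(w_j^\gamma,\alpha_j^*)_j$, and let $\nu_j^*$ be its message laws. On functions vanishing at $\bot$, the gradient of $\Phi$ at $\alpha_j^*$ is $\mu_j^\gamma-\nu_j^*$. First-order optimality and then convexity give
$$\iota^{-1}\max_{f\in\mathcal F_j}|\langle\nu_j^*-\mu_j^\gamma,f\rangle|=\langle\nu_j^*-\mu_j^\gamma,\alpha_j^*\rangle\le\Phi(0)-\Phi(\alpha_j^*)\le2.\tag{6}$$

**Error.** Fix $t\in T_\iota$ and $s\in S$. Replace $\mu_j^\gamma$ by $\nu_j^*$ for one opponent $j$ at a time. By (6), each replacement changes bidder $i$'s interim value by at most $2\iota$. Rounding a general type to $T_\iota$ costs another $2\iota$. So $\mathrm{err}(C^*)\le2n\iota$.

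**Value.** The middle term of (6) is nonnegative, so $\langle\nu_j^*,\alpha_j^*\rangle\ge(1-\gamma)\langle\mu_j,\alpha_j^*\rangle$. Put $\bar\eta=2\eta+2\omega+13\zeta$. Lemma 1(c), inequality (5) and Lemma 2(a) give
$$\mathrm{val}(C^*)\ge(1-\gamma)^\chi(R-n\eta-5n\zeta)-\frac{n\bar\eta}\gamma-n\zeta\ge R-\chi\gamma R-\frac{n\bar\eta}\gamma-n\eta-6n\zeta.$$
If $n\bar\eta\le\chi R$, choose $\gamma=\sqrt{n\bar\eta/(\chi R)}$. Then $n\eta\le\sqrt{\chi n\eta R}$, and
$$\mathrm{val}(C^*)\ge R-2\sqrt{\chi n\bar\eta R}-\sqrt{\chi n\eta R}-6n\zeta.$$
Otherwise choose $\gamma=1$. The same bound holds, because its right side is negative and $\mathrm{val}\ge0$. Using $\chi nR\le n^3$ and the value of $\zeta$, we conclude that
$$\mathrm{val}(C^*)\ge R-4\sqrt{\chi n(\eta+\omega)R}-0.4\,\xi.$$

**Sparsification.** Take $k=O(\iota^{-4}\ln(|S||T_\iota|))$. Let $\mathcal C$ consist of the profiles in which each $q_j$ is uniform on a list of $k$ elements of $S^{n-1}$, and each $\alpha_j$ is an average of $k$ elements of $\pm\iota^{-1}\mathcal F_j$. Then $\ln|\mathcal C|$ is polynomial, as required.

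Sample these lists from $\mu_{-j}^\gamma$ and from a convex decomposition of $\alpha_j^*$. By Hoeffding, some $C\in\mathcal C$ has $\|\alpha_j-\alpha_j^*\|_\infty\le\iota$ and $\|w_j-w_j^\gamma\|_\infty\le3\iota$ for all $j$. The second bound allows $\iota$ on the grid $T_\iota$ and $2\iota$ for rounding.

By Lemma 1(b), each message law moves by at most $8\beta\iota$ in total variation, and each $P_j$ moves by at most $16\beta\iota$. Therefore
$$\mathrm{err}(C)\le2n\iota+3\iota+8n\beta\iota\le\tau,\qquad\mathrm{val}(C)\ge\mathrm{val}(C^*)-\tau.$$
Since $\tau\le\xi/20$, the lemma follows. ∎

## C Missing Proofs from Section 5

We first need an approximate envelope formula.

**Lemma 6.** *Let $\kappa\le1$, let $b-a\le2$, and let $f:[a,b]\to[0,1]$ be measurable. Suppose $u(z')\ge u(z)+(z'-z)f(z)-\kappa$ for all $z,z'\in[a,b]$. Then $|u(b)-u(a)-\int_a^bf|\le5\sqrt\kappa$.*

*Proof.* Put $h=(b-a)/k$ and $z_r=a+y+rh$ for $0\le r<k$, where $y\in[0,h)$. Apply the hypothesis, in both directions, to consecutive points of $a,z_0,\dots,z_{k-1},b$. Summing gives
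$$\Big|u(b)-u(a)-h\sum_rf(z_r)\Big|\le h+(k+1)\kappa.$$
Average over $y$ and take $k=\lceil\kappa^{-1/2}\rceil$. If $\kappa=0$, let $k\to\infty$. ∎

*Proof of Theorem 3.* Put $\sigma=\sqrt\kappa/|\pi-\pi'|$, so that $\kappa\le\sqrt\kappa\le\sigma\le10^{-3.5}$.

**A good mechanism for $D^\pi$.** Offer item 1 to bidder 2 at price $H$. Offer bidder 1 item 2, together with item 1 if it is unsold, at an expected price of $3$. She accepts when $(1-\pi)t_1+t_2\ge3$, and pays the fraction $3/((1-\pi)t_1+t_2)$ of her realized value. This is BIC and IR. Call the four types in $\{2,4\}\times\{1,2\}$ the *corners*. Three of them accept, so
$$\mathrm{OPT}(D^\pi)\ge\pi H+\tfrac94(0.999)^2\ge\pi H+2.2455.\tag{7}$$

**Consequences of two priors.** Now take a mechanism as in the theorem. Let $x^{\rm hi}(t),x^{\rm lo}(t)\in[0,1]^2$ be bidder 1's allocation probabilities against the two types of bidder 2. Under $D^\pi$, her interim allocation is $x=\pi x^{\rm hi}+(1-\pi)x^{\rm lo}$. Let $u\ge0$ be her interim utility, and put
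$$\Delta=u(4,2)-u(2,2)-u(4,1)+u(2,1),\qquad F=\int_2^4x_1^{\rm hi}(a,2)\,da,\qquad G=x_1^{\rm hi}(4,1)+x_1^{\rm hi}(4,2).$$
For any allocation rule $y$, define
$$I(y)=\int_2^4\big(y_1(a,2)-y_1(a,1)\big)\,da,\qquad J(y)=\int_1^2\big(y_2(4,b)-y_2(2,b)\big)\,db.$$

Apply Lemma 6 on the four sides of $[2,4]\times[1,2]$. It shows that $\Delta$ is within $10\sqrt\kappa$ of both $I(x)$ and $J(x)$. Hence the affine function
$$z\mapsto(J-I)\big(zx^{\rm hi}+(1-z)x^{\rm lo}\big)$$
has absolute value at most $20\sqrt\kappa$ at $z=\pi$. The same argument applies at $z=\pi'$. Extrapolating to $z=1$ gives $J(x^{\rm hi})\le I(x^{\rm hi})+60\sigma\le F+60\sigma$. Since $J(x^{\rm lo})\le1$ and $\pi\le1/2$,
$$\Delta\le\pi J(x^{\rm hi})+(1-\pi)J(x^{\rm lo})+10\sigma\le F/2+(1-\pi)+40\sigma.\tag{8}$$

**Bidder 1's payments.** The incentive constraints between adjacent corners give
$$2x_1(2,1)\le u(4,1)-u(2,1)+\kappa,\qquad x_2(2,1)\le u(2,2)-u(2,1)+\kappa,$$
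$$x_2(4,1)\le u(4,2)-u(4,1)+\kappa,\qquad2x_1(2,2)\le u(4,2)-u(2,2)+\kappa.$$
The remaining terms of $\sum_t\langle t,x(t)\rangle$ over the corners are
$$4x_1(4,1)+4x_1(4,2)+2x_2(2,2)+2x_2(4,2)\le8(1-\pi)+2G+4.$$
Type $t$ pays $\langle t,x(t)\rangle-u(t)$. Using (8), the four corner payments therefore sum to at most
$$4+8(1-\pi)+2G+\Delta-4u(2,1)+4\kappa\le8.509+2G+F/2+44\sigma.$$
The corners are equally likely, and each has probability at most $1/4$. The other types have total probability at most $0.002$, and each pays at most $6$. So bidder 1 pays at most $2.143+G/2+F/8$ in expectation.

**Bidder 2's payments.** By IR, bidder 2 pays at most $\pi H\,(1-\mathbb E\,x_1^{\rm hi})$. The definition of $D^\pi$ gives $\mathbb E\,x_1^{\rm hi}\ge0.249\,G+0.000249\,F$. Since $\pi H\ge998$, she pays at most $\pi H-G/2-F/8$.

The total revenue is at most $\pi H+2.143$. By (7), this is less than $\mathrm{OPT}(D^\pi)-1/10$. ∎
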